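\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{property}[thm]{Property}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\fW{\mathfrak W}\def\fX{\mathfrak X}\def\fY{\mathfrak Y}\def\fZ{\mathfrak Z}
\def\cH{\mathcal H}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\la{\lambda}\def\ep{\epsilon}
\def\pd{\partial}\def\sm{\setminus}\def\bu{\bullet}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pd}{Pd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\begin{document}
\title{Orienting transverse fibre products of\\ stratified manifolds with corners}
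\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce proved that a fibre product $X\times_ZY$ of oriented s-manifolds with corners is oriented, provided that $Z$ has no boundary and the two maps are strongly transverse. We replace both hypotheses by the vanishing of a local intersection pairing on $Z$ and its iterated boundaries. This condition is necessary and sufficient for all transverse fibre products over these spaces to inherit orientations. No tameness is assumed.

The condition holds for rational homology manifolds with boundary, and so for all manifolds with corners, g-corners or a-corners. For semialgebraic bases with dense top stratum it is equivalent to being a rational homology manifold along the codimension one strata. In general it depends on the smooth structure of those strata.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

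\section{Introduction}
\label{s1}

This paper determines the bases over which transverse fibre products of oriented {\it s-manifolds}, with or without corners, inherit orientations. S-manifolds were introduced by Joyce \cite{Joyc2} as a geometric structure for moduli spaces in Symplectic Geometry. They are unions of smooth strata which are attached to one another only continuously, and possibly very wildly.

Write $X_0$ and $X_1$ for the unions of the strata of an s-manifold $X$ of codimension $0$ and $1$. An orientation of the manifold $X_0$ counts as an orientation of $X$ when $\pd[X_0]=0$ in the Steenrod homology of $X_1$. This is exactly what is needed for $X$ to have a fundamental class. If $X$ has corners, then $\pd[X_0]$ must instead be the class of the boundary.

Fundamental classes and transverse fibre products are the two main constructions of \cite{Joyc2}, and they are brought together in \cite[Th.s 3.30, 4.23]{Joyc2}. Suppose $g:X\to Z$ and $h:Y\to Z$ are transverse and $X,Y,Z$ are oriented, of dimensions $l,m,n$. The top stratum of $W=X\times_ZY$ then has a {\it product orientation}. Joyce shows that this orients $W$ under two hypotheses: $Z$ has no boundary, and $g,h$ are {\it strongly transverse}, so that $g(X_1)$ and $h(Y_1)$ do not meet in $Z_1$. Their effect is that $W_0\cup W_1$ lies over the smooth manifold $Z_0$. Some hypothesis is needed, by \cite[Ex.~3.28]{Joyc2}, and bases with boundary are set aside as difficult in \cite[\S 4.7]{Joyc2}.

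We identify the obstruction. Let $A,B$ be smooth submanifolds of $Z_1$ meeting transversely in one point $z$. Take Steenrod cycles $\al,\be$ near $z$ in $Z$, of dimensions $\dim A+1$ and $\dim B+1$, whose supports meet $Z_1$ only in $A$ and $B$. Their intersection in $Z_0$ is one-dimensional, and has an algebraic number $\la(\al,\be)\in\Z$ of ends at $z$. We call $Z$ {\it unobstructed\/} if all these numbers vanish (Definition \ref{d-test}). Our results are as follows.
\begin{itemize}
\setlength{\itemsep}{2pt}
\item[(i)] Let $Z$ be an oriented s-manifold, possibly with boundary. The product orientation orients every transverse fibre product of oriented s-manifolds with corners over $Z$ {\it if and only if\/} $Z$ is unobstructed. If $Z$ has corners, the same equivalence holds for the family $Z,\pd Z,\pd^2Z,\ldots$ (Theorems \ref{t-main1} and \ref{t-iff}).
\item[(ii)] In that case we have, with orientations (Theorem \ref{t-main2}),
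\[
\pd W\cong(\pd_0^gX\times_ZY)\amalg(-1)^{l-n}(X\times_Z\pd_0^hY)\amalg(\pd_1^gX\times_{\pd Z}\pd_1^hY).
\]
\item[(iii)] Rational homology manifolds with boundary are unobstructed, however they are stratified (Theorem \ref{t-hm}). So over an oriented manifold with corners, g-corners or a-corners, {\it transversality alone suffices\/} (Corollary \ref{c-man}).
\item[(iv)] If $Z$ is semialgebraic, or more generally has suitable local triangulations, and $Z_0$ is dense, then (iii) has a converse along $Z_1$ (Theorem \ref{t-tame}).
\item[(v)] No criterion depending only on the oriented, stratified topological space $Z$ can replace the one in (i). Changing the smooth structure of $Z_1$ can change the answer (Example \ref{e-smooth}).
\end{itemize}

Section \ref{s2} collects what we need about homology and s-manifolds. The local theory is developed in \S\ref{s3}, and is applied to s-manifolds with corners in \S\ref{s4}. First we place the results beside earlier work.

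\begin{rem}
{\bf(a)} The closest results known to us are \cite[Th.s 3.30, 4.23]{Joyc2}, which are special cases of Theorems \ref{t-main1} and \ref{t-main2} and Corollary \ref{c-bundle}. Joyce caps $[X]\times[Y]$ with a class dual to the diagonal of $Z_0$, and Proposition \ref{p-mult}(a),(b) is a local form of his argument. What is new here concerns the points over $Z_1$. We take the existence of fibre products, and the unoriented form of (ii), from \cite{Joyc2}.
\smallskip

\noindent{\bf(b)} For smooth manifolds with corners, signed boundary formulae like (ii) are known \cite[\S 7]{Joyc1}. Oriented fibre products over a smooth base without boundary underlie the products in Kreck's stratifold cohomology \cite{Krec} and in the geometric cohomology of Friedman, Medina-Mardones and Sinha \cite{FMS}.
\smallskip

\noindent{\bf(c)} It is classical that singularities obstruct the intersection of cycles. Goresky and MacPherson \cite{GoMa} avoid the problem by restricting the cycles. McCrory \cite{McCr} proved that a triangulated $n$-circuit is a homology manifold exactly when its diagonal is dual to a cocycle supported on the diagonal. Theorem \ref{t-tame} is in the same spirit, but our test cycles may meet $Z_1$ only inside smooth submanifolds. This restriction is the reason for (v).
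\smallskip

\noindent{\bf(d)} Necessity in (i) rests on Thom's theorem \cite{Thom} that multiples of cohomology classes are dual to submanifolds. We apply it in the noncompact manifold $Z_0$, with control on supports.
\end{rem}

\section{Background material}
\label{s2}

\subsection{Orientation conventions}

We follow \cite[\S 2.4]{AkJo}, as does \cite{Joyc2}. Boundaries are oriented with the outward normal first. Let $g:X\to Z$, $h:Y\to Z$ be transverse maps of oriented manifolds of dimensions $l,m,n$. The {\it product orientation\/} on $W=X\times_ZY$ is given by $TW\oplus TZ\cong(-1)^{mn}TX\oplus TY$, using a splitting of $dg-dh$. If $0$ is a regular value of $\phi:X\to\R^c$, we write $X|_\phi$ for $\phi^{-1}(0)$, oriented by $TX\cong T(X|_\phi)\oplus\R^c$. For $\psi:Y\to\R^{c'}$, reordering summands gives
\begin{align}
X\times_ZY&\cong(-1)^{(l-n)(m-n)}\,Y\times_ZX,\label{e-swap}\\
X|_\phi\times_ZY|_\psi&\cong(-1)^{c(m-n-c')}\,(X\times_ZY)|_{(\phi,\psi)},\label{e-cut}
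\end{align}
whenever all the terms are cut out transversely.

\subsection{Steenrod homology and products}

Our spaces are locally compact, Hausdorff, second countable and finite-dimensional. We write $H_k(T)$ for Steenrod homology, and $H^p_S(T)$ for sheaf cohomology with supports in a closed set $S$. Coefficients are $\Z$ unless a field is specified. On these spaces Steenrod homology agrees with the sheaf-theoretic homology of Borel and Moore \cite{BoMo,Miln}. That is, $H_k(T)=H^{-k}(T,\omega_T)$ for the dualizing complex $\omega_T$. The following facts are standard; see \cite[Ch.~IX]{Iver} and \cite[Ch.~V]{Bred}.

\begin{property}
\label{p-hom}
{\bf(a)} For closed $T'\subseteq T$ there is an exact sequence
\[
\cdots\to H_k(T')\to H_k(T)\to H_k(T\sm T')\xrightarrow{\ \pd\ }H_{k-1}(T')\to\cdots.
\]
It is natural under restriction to open sets, and under proper maps respecting the decomposition. We normalize $\pd$ by $\pd[M^\circ]=[\pd M]$ for oriented manifolds with boundary. Properly homotopic maps induce the same pushforward. If $C$ is closed in an $a$-manifold $A$, then $H_a(C)\to H_a(A)$ is injective, since $H_{a+1}(A\sm C)=0$.
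\smallskip

\noindent{\bf(b)} There are cap products $H_k(T)\times H^p_S(T)\to H_{k-p}(S)$. They commute with restriction to open sets and enlargement of $S$, and satisfy the projection formula for proper maps. For $\ga\in H_k(T\sm T')$ and $\theta\in H^p_S(T)$,
\begin{equation}
\pd(\ga\cap\theta|_{T\sm T'})=\pm(\pd\ga)\cap\theta|_{T'}\quad\text{in }H_{k-p-1}(S\cap T'),
\label{e-cap}
\end{equation}
with a sign depending only on degrees. Indeed, $-\cap\theta$ comes from a morphism $\omega_T\to\omega_S[p]$, and the sequence in (a) is natural in the complex of sheaves.
\smallskip

\noindent{\bf(c)} The {\it local homology\/} of $T$ at $t$ is $\cH_k(T)_t=\varinjlim_{U\ni t}H_k(U)$, over open $U$. Suppose the germ of $[T]\in H_n(T)$ is a basis of $\cH_*(T)_t$ for all $t$. Then $[T]$ identifies $\omega_T$ with a shifted constant sheaf. So $[T]\cap-:H^p_S(T)\to H_{n-p}(S)$ is an isomorphism for every closed $S$. We write $\Pd$ for its inverse.
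\smallskip

\noindent{\bf(d)} Let $F,G$ be closed in an oriented $n$-manifold $V$. For $\al\in H_i(F)$ and $\be\in H_j(G)$ there is an intersection product
\[
\al\bu\be=\pm\be\cap\Pd(\al)|_G=(-1)^{(n-i)(n-j)}\be\bu\al\in H_{i+j-n}(F\cap G).
\]
The sign depends only on degrees. It is chosen so that $f_*[M]\bu f'_*[M']$ is the pushforward of $[M\times_VM']$ whenever $f:M\to V$, $f':M'\to V$ are transverse proper smooth maps of oriented manifolds with images in $F,G$.
\smallskip

\noindent{\bf(e)} Let $\tau$ generate $H^c_{\{0\}}(\R^c)$. For continuous $\phi:T\to\R^c$ and $\ga\in H_k(T)$ put $\ga|_\phi=\pm\ga\cap\phi^*\tau\in H_{k-c}(\phi^{-1}(0))$. The sign depends only on $k,c$, and is chosen so that $[M]|_\phi=[M|_\phi]$ for regular level sets. Then
\begin{equation}
\pd(\ga|_\phi)=(\pd\ga)|_\phi,\qquad \al\bu([V]|_\phi)=\al|_\phi
\label{e-slice}
\end{equation}
in the situations of (b) and (d). Both hold up to universal signs by (b) and (d), and the signs are $+$ by the cases of a half-space and of \eqref{e-cut}.
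\end{property}

\begin{thm}[Thom {\cite[Ch.~II]{Thom}}]
\label{t-thom}
Let $K$ be a finite complex and $\xi\in H^b(K,\Z)$ with $b\ge1$. There are an integer $N\ne0$ and a map $K\to MSO(b)$ pulling the Thom class back to $N\xi$.
\end{thm}

\subsection{S-manifolds}

An {\it s-manifold\/} $X$ of dimension $n$ \cite[Def.~3.1]{Joyc2} is a locally compact, Hausdorff, second countable space, with a locally finite partition into locally closed smooth manifolds of dimension at most $n$. Locally it must have a topological embedding in a Euclidean space which embeds each stratum smoothly. Locally the strata must also be partially ordered, so that the closure of a stratum meets only that stratum and later ones. A stratum of codimension $0$ has no predecessors, and one of codimension $1$ has only predecessors of codimension $0$.

It follows that $X_0$ and $X_{\le1}=X_0\amalg X_1$ are open in $X$, and that $X_0,X_1$ are manifolds in which their strata are open and closed. A {\it smooth map\/} is a continuous map taking each stratum smoothly into a stratum. An {\it orientation\/} of $X$ is an orientation of $X_0$ with $\pd[X_0]=0$ in $H_{n-1}(X_1)$. Equivalently, $[X_0]$ extends to a class $[X]\in H_n(X)$, which is then unique \cite[Th.~3.12]{Joyc2}.

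Let $g:X\to Z$, $h:Y\to Z$ be smooth, with $X,Y,Z$ of dimensions $l,m,n$. If $g(x)=h(y)=z$, the {\it type\/} of $(x,y)$ is the triple $(i,j,k)$ of codimensions of the strata through $x,y,z$. The maps are {\it transverse\/} \cite[Def.~3.22]{Joyc2} if they are transverse on strata, and every type that occurs either has $i+j-k\ge2$ or is one of
\[
(0,0,0),\quad(1,0,0),\quad(0,1,0),\quad(1,1,1).
\]
Then $W=X\times_ZY$ is an s-manifold of dimension $d=l+m-n$, stratified by fibre products of strata \cite[Th.~3.25]{Joyc2}. The first listed type makes up $W_0$, and the other three make up $W_1$. {\it Strong\/} transversality forbids type $(1,1,1)$.

\subsection{S-manifolds with corners}

An {\it s-manifold with corners\/} $\fX$ \cite[Def.~4.1]{Joyc2} consists of an s-manifold $X$, s-manifolds $C_k(X)$ of dimension $\dim X-k$ with proper finite-to-one maps to $X$, and incidence relations between them. Here $C_0(X)=X$. It is an {\it s-manifold with boundary\/} if $C_k(X)=\emptyset$ for $k\ge2$. A morphism $g$ includes a lift $C(g)$ to $C(X)=\coprod_kC_k(X)$. We use the following from \cite[\S 4]{Joyc2}.

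\begin{property}
\label{p-cor}
{\bf(a)} The boundary $\pd\fX$ is an s-manifold with corners with underlying s-manifold $C_1(X)$. The interior $\fX^\circ$ is an open s-submanifold of $X$ containing $X_0$. The map $\pd\fX\to\fX$ identifies $(\pd\fX)^\circ$ with a subset of $X\sm\fX^\circ$ whose union with $\fX^\circ$ is open. It identifies $(\pd\fX)_0$ diffeomorphically with an open and closed subset of $X_1$, whose points we call {\it boundary points}. The other points of $X_1$ lie in $\fX^\circ$.
\smallskip

\noindent{\bf(b)} An {\it orientation\/} of $\fX$ \cite[Def.~4.13]{Joyc2} consists of orientations of the s-manifolds $(\pd^k\fX)^\circ$ for all $k\ge0$, such that
\begin{equation}
\pd[(\pd^k\fX)_0]=[(\pd^{k+1}\fX)_0]\quad\text{on the boundary points of }\pd^k\fX.
\label{e-or}
\end{equation}
It is determined by the orientation of $X_0$, and it induces an orientation of $\pd\fX$.
\smallskip

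\noindent{\bf(c)} A {\it b-normal\/} morphism $g:\fX\to\fZ$ \cite[Def.~4.5]{Joyc2} maps $\fX^\circ$ into $\fZ^\circ$. It splits $\pd\fX$ into open and closed parts $\pd_0^g\fX$ and $\pd^g_1\fX$, with b-normal maps to $\fZ$ and $\pd\fZ$ respectively.
\smallskip

\noindent{\bf(d)} Morphisms $g:\fX\to\fZ$, $h:\fY\to\fZ$ are {\it transverse\/} if they are b-normal and $C(g),C(h)$ are transverse. By \cite[Th.~4.21]{Joyc2} and its proof, the fibre product $\fW$ then exists, its underlying s-manifold is $X\times_ZY$, and $\fW^\circ=\fX^\circ\times_{\fZ^\circ}\fY^\circ$. Moreover
\begin{equation}
\pd\fW\cong(\pd_0^g\fX\times_\fZ\fY)\amalg(\fX\times_\fZ\pd_0^h\fY)\amalg(\pd_1^g\fX\times_{\pd\fZ}\pd_1^h\fY),
\label{e-unor}
\end{equation}
and these three fibre products are transverse.
\end{property}

\section{Oriented fibre products of s-manifolds}
\label{s3}

We measure the failure of $[X_0]$ to be a cycle in \S\ref{s31}, and define the local pairing in \S\ref{s32}. Sections \ref{s33} and \ref{s34} show that it is the exact obstruction to orienting fibre products. We compute it in \S\ref{s35} and \S\ref{s36}.

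\subsection{Multiplicities}
\label{s31}

\begin{dfn}
An s-manifold $X$ is {\it weakly oriented\/} if $X_0$ is oriented. Given a local orientation of $X_1$, we can write $\pd[X_0]=\mu_X[X_1]$ locally, where $\mu_X$ is a locally constant integer called the {\it multiplicity}. Thus $X$ is oriented exactly when $\mu_X=0$ everywhere.
\end{dfn}

\begin{lem}
\label{l-slice}
Let $X=X_{\le1}$ be weakly oriented, and let $\phi:X\to\R^c$ be smooth with $0$ a regular value on $X_0$ and on $X_1$. Orient the strata of $X'=\phi^{-1}(0)$ as $X_0|_\phi$ and $X_1|_\phi$. Then $\mu_{X'}=\mu_X$ on $X'_1$.
\end{lem}

\begin{proof}
By \eqref{e-slice}, $\pd[X_0']=(\pd[X_0])|_\phi=\mu_X[X_1]|_\phi=\mu_X[X_1']$.
\end{proof}

\begin{lem}
\label{l-ext}
Let a locally compact, Hausdorff, second countable space $X$ be the disjoint union of an open smooth $n$-manifold $X_0$ and a nonempty closed smooth $(n-1)$-manifold $X_1$.
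\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] Every smooth map $X_1\to\R^c$ has a continuous extension to $X$ which is smooth on $X_0$ and has $0$ as a regular value there.
\item[{\bf(b)}] Any partition of $X_0$ into open sets which is locally finite in $X$, together with the stratum $X_1$, makes $X$ an s-manifold.
\end{itemize}
\end{lem}

\begin{proof}
For (a), choose a metric and extend by Tietze's theorem. On $X_0$, approximate the extension to within $\dist(-,X_1)$ by a smooth map transverse to $0$ \cite[Ch.s 2, 3]{Hirs}.

For (b), only the local embeddings need proof. A proper embedding $X_0\to\R^N$ extends to a continuous map $X\to S^N$ sending $X_1$ to $\infty$. Pair it with an extension, as in (a), of an embedding of $X_1$. The result is continuous and injective, and embeds $X_0$ and $X_1$ smoothly. It is a topological embedding on each relatively compact open set.
\end{proof}

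\subsection{The local pairing}
\label{s32}

\begin{dfn}
\label{d-test}
Let $Z$ be a weakly oriented s-manifold of dimension $n$, and $z\in Z_1$. A {\it test\/} at $z$ is a triple $(U,A,B)$. Here $U\subseteq Z_{\le1}$ is an open neighbourhood of $z$, and $A,B$ are smooth submanifolds of $U_1=U\cap Z_1$, closed as subsets. They have dimensions $a,b$ with $a+b=n-1$, and they meet transversely, at $z$ only.

The test is {\it standard\/} if there is a diffeomorphism $(u,v):U_1\to\R^a\times\R^b$ with $A=v^{-1}(0)$ and $B=u^{-1}(0)$. Every test becomes standard on suitable arbitrarily small $U$. We choose orientations of $U_1,A,B$ near $z$, and write $A\cdot B=\pm1$ for the sign of the point $A\times_{U_1}B$.

A {\it chain along\/} $A$ is a closed set $F\subseteq U$ with $F\cap U_1=A$, together with a class $\al\in H_{a+1}(F\sm A)$. Its {\it residue\/} is the integer with $\pd\al=\res(\al)[A]$ near $z$. It is a {\it cycle\/} if $\pd\al=0$, that is, if $\al$ extends to a class in $H_{a+1}(F)$. For a standard test this just means $\res\al=0$. We may enlarge $F$ by pushing $\al$ forward, and we add chains by passing to the union of their supports.

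Let $(F,\al)$ and $(G,\be)$ be chains along $A$ and $B$. Their product in the oriented manifold $U_0=U\cap Z_0$ is a class $\al\bu\be\in H_1((F\cap G)\sm\{z\})$. Define
\[
\la(\al,\be)=\pd(\al\bu\be)\in H_0(\{z\})=\Z.
\]
This is bilinear. Neither $\la$ nor $\res$ changes when we shrink $U$ or enlarge $F,G$.

We call $Z$ {\it unobstructed at\/} $z$ if $\la(\al,\be)=0$ for all tests at $z$ and all {\it cycles\/} $\al,\be$. We call $Z$ {\it unobstructed\/} if this holds at every $z\in Z_1$.
\end{dfn}

The definition mentions only cycles. Where $\mu_Z\neq0$ it determines $\la$ on all chains, and this is what will let us treat boundaries.

\begin{lem}
\label{l-res}
For every standard test there are chains $\al_0,\be_0$ along $A,B$, given by oriented submanifolds closed in $U_0$, with $\res\al_0=\res\be_0=\mu_Z$ and
\begin{equation}
\la(\al,\be_0)=(A\cdot B)\res\al,\qquad\la(\al_0,\be)=(A\cdot B)\res\be
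\label{e-unit}
\end{equation}
for all chains $\al,\be$. If $Z$ is unobstructed at $z$ and $\mu_Z(z)\ne0$, then all chains satisfy
\begin{equation}
\mu_Z\,\la(\al,\be)=(A\cdot B)\res\al\,\res\be.
\label{e-prod}
\end{equation}
\end{lem}

\begin{proof}
Extend $u$ to $U$ by Lemma \ref{l-ext}(a), and write $[B]=\ep[U_1]|_u$ with $\ep=\pm1$. Put $\be_0=\ep[U_0]|_u$, supported in $u^{-1}(0)$. By \eqref{e-slice} we have $\pd\be_0=\mu_Z[B]$ and
\[
\la(\al,\be_0)=\ep\,\pd(\al|_u)=\ep\res(\al)[A]|_u=(A\cdot B)\res\al,
\]
where the last step uses \eqref{e-cut}. Define $\al_0$ in the same way from $v$. Exchanging $A$ and $B$ multiplies both $\la$ and $A\cdot B$ by $(-1)^{ab}$, which gives the second formula in \eqref{e-unit}.

Put $r=\res\al$ and $s=\res\be$. Then $\mu_Z\al-r\al_0$ and $\mu_Z\be-s\be_0$ are cycles. By \eqref{e-unit} their pairing is $\mu_Z^2\la(\al,\be)-\mu_Z(A\cdot B)rs$, and \eqref{e-prod} follows.
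\end{proof}

\subsection{Multiplicities of fibre products}
\label{s33}

\begin{prop}
\label{p-mult}
Let $g:X\to Z$, $h:Y\to Z$ be transverse maps of weakly oriented s-manifolds, and let $(x,y)\in W_1$ lie over $z$. Choose local orientations of those strata through $x,y,z$ which have codimension one, and give $W_0,W_1$ the product orientations. Then at $(x,y)$:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] In type $(1,0,0)$ we have $\mu_W=\mu_X$.
\item[{\bf(b)}] In type $(0,1,0)$ we have $\mu_W=(-1)^{l-n}\mu_Y$.
\item[{\bf(c)}] In type $(1,1,1)$, suppose $Z$ is unobstructed at the points of $g(X_1)\cap h(Y_1)\cap Z_1$ near $z$. If $\mu_X=\mu_Y=0$ then $\mu_W=0$. If $\mu_Z\ne0$ then $\mu_Z\mu_W=\mu_X\mu_Y$.
\end{itemize}
\end{prop}

\begin{proof}
The statements are local, so we shrink $X,Y,Z$ freely. In particular we assume that they have no strata of codimension $\ge2$.

For (a) we may take $Y=\R^m$ and $Z=\R^n$ with their usual orientations, since reversing either one reverses both $W_0$ and $W_1$. Lemma \ref{l-slice} for the projection $X\times Y\to Y$ shows that $\mu_{X\times Y}=\mu_X$. Now $W$ is the regular level set of $g-h:X\times Y\to\R^n$. The product and level set orientations differ by $(-1)^{mn}$ on both $W_0$ and $W_1$, so Lemma \ref{l-slice} gives (a). Part (b) follows from (a) by applying \eqref{e-swap} to $W_0$ and to $W_1$. We prove (c) in three steps.
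\smallskip

\noindent{\it Step 1. Reduction to $d=1$.} Choose subspaces $E\subseteq T_xX_1$ and $E'\subseteq T_yY_1$ such that $dg-dh:E\oplus E'\to T_zZ_1$ is an isomorphism. After shrinking, choose submersions $\phi:X_1\to\R^c$ and $\psi:Y_1\to\R^{c'}$ whose derivatives at $x,y$ have kernels $E,E'$. Extend them to $X,Y$ by Lemma \ref{l-ext}(a). As $T_{(x,y)}W_1$ is a complement to $E\oplus E'$, we have $c+c'=d-1$, and $(\phi,\psi)|_{W_1}$ is a local diffeomorphism at $(x,y)$.

By Sard's theorem there is $(x',y')\in W_1$, as close as we like to $(x,y)$, such that $s=\phi(x')$, $t=\psi(y')$ and $(s,t)$ are regular values on $X_0,Y_0$ and $W_0\amalg W_1$ respectively. Then $g,h$ restrict to transverse maps on $X'=\phi^{-1}(s)$ and $Y'=\psi^{-1}(t)$. Their fibre product is the level set $(\phi,\psi)^{-1}(s,t)\subseteq W$, of dimension $1$.

The sign in \eqref{e-cut} involves $m,n$ only through $m-n$, so it is the same for $W_0$ and $W_1$. By Lemma \ref{l-slice} and local constancy, none of the four multiplicities changes when we pass to $X',Y',x',y'$. So we assume $d=1$. After shrinking, $g,h$ then embed $X_1,Y_1$ in $Z_1$, with images meeting transversely at $z$ only.
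\smallskip

\noindent{\it Step 2. Removal of top strata which map to $Z_1$.} The set $X^-=X_0\cap g^{-1}(Z_1)$ is a union of strata, so it is open and closed in $X_0$. Its image misses $h(Y)$, since types $(0,0,1)$ and $(0,1,1)$ are forbidden.

Near $z$, write $h(Y_1)$ as the zero set of a submersion $u:Z_1\to\R^{l-1}$. Near $x$, the map $u\circ g$ is smooth on the s-manifold $X^-\cup X_1$, is a local diffeomorphism on $X_1$, and has no zeros on $X^-$. By Lemma \ref{l-slice}, $X^-\cup X_1$ has multiplicity $0$ at $x$. Since $\pd$ is additive, deleting $X^-$ changes neither $\mu_X(x)$ nor $W$. We delete it, and do the same for $Y$. Now $g^{-1}(Z_1)=X_1$ and $h^{-1}(Z_1)=Y_1$. In particular $g^{-1}(z)=\{x\}$ and $h^{-1}(z)=\{y\}$.
\smallskip

\noindent{\it Step 3. Pushing forward.} Let $K,K'$ be compact neighbourhoods of $x,y$. The images of their frontiers are compact and miss $z$. Choose an open $U\ni z$ missing both images, and replace $X,Y$ by $\mathrm{int}(K)\cap g^{-1}(U)$ and $\mathrm{int}(K')\cap h^{-1}(U)$. Then $g,h$ are proper as maps to $U$. We may choose $U$ so that $A=g(X_1)$ and $B=h(Y_1)$ form a standard test.

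The classes $\al=g_*[X_0]$ and $\be=h_*[Y_0]$ are chains along $A,B$, supported in $F=g(X)$ and $G=h(Y)$. By naturality of $\pd$, their residues are $\mu_X$ and $\mu_Y$. The map $W\to F\cap G$ is proper, and the preimage of $z$ is the single point $W_1$, whose sign is $A\cdot B$. By Property \ref{p-hom}(d) this map takes $[W_0]$ to $\al\bu\be$. Hence
\begin{equation}
(A\cdot B)\,\mu_W=\la(g_*[X_0],h_*[Y_0]).
\label{e-key}
\end{equation}
Part (c) now follows from Definition \ref{d-test} and \eqref{e-prod}.
\end{proof}

\subsection{Realizing chains by s-manifolds}
\label{s34}

Equation \eqref{e-key} does not need $Z$ to be unobstructed. We now show that, up to multiples, every pair of chains occurs in it. Call a chain $(F,\al)$ {\it geometric\/} if $\al=f_*[M]$, for an oriented manifold $M$ and a proper smooth map $f:M\to U_0$ with image in $F$. Sums of geometric chains are geometric, and $\al_0,\be_0$ in Lemma \ref{l-res} are geometric.

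\begin{prop}
\label{p-real}
Let $(U,A,B)$ be a standard test at $z$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] Every chain has a nonzero multiple which is geometric after its support is enlarged.
\item[{\bf(b)}] Let $\al,\be$ be geometric chains along $A,B$. There are weakly oriented s-manifolds $X=X_0\amalg A$ and $Y=Y_0\amalg B$ with transverse maps to $Z$, which send $X_0,Y_0$ into $U_0$ and are the inclusions on $X_1=A$ and $Y_1=B$. They satisfy $\mu_X=\res\al$ and $\mu_Y=\res\be$. Their fibre product has dimension $1$, and $W_1$ is a single point, at which $\mu_W=\pm\la(\al,\be)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(F,\al)$ be a chain along $A$. Choose a metric on $U$ and set
\begin{align*}
O&=\{w\in U:\dist(w,F)<\dist(w,U_1)\},\\
F^+&=\{w\in U:\dist(w,F)\le\dist(w,U_1)\}.
\end{align*}
Then $F^+$ is closed with $F^+\cap U_1=A$, and $O$ is open with $F\sm A\subseteq O\subseteq F^+\sm A$.

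For (a), suppose first that $b=0$. The image of $\al$ in $H_n(U_0)$ assigns an integer $k_C$ to each component $C$ of $U_0$, and $k_C=0$ unless $C\subseteq F$. Let $M$ consist of $|k_C|$ copies of each $C$, oriented according to the sign of $k_C$. Then $f_*[M]=\al$, by the injectivity in Property \ref{p-hom}(a).

Now let $b\ge1$. Choose a smooth $\chi:U_0\to[0,1]$ equal to $0$ on $F\sm A$ and to $1$ outside $O$. For a regular value $t\in(0,1)$ put $Q=\chi^{-1}([t,1])$. Then $(U_0,Q)$ is a CW pair of dimension at most $n$, and $\Pd(\al)$ restricts to a class $\theta\in H^b(U_0,Q)$. Take a model of $K(\Z,b)$ with finite skeleta. By cellular approximation, $\theta$ is classified by a map $(U_0,Q)\to(K,*)$, where $K$ is the $n$-skeleton. So Theorem \ref{t-thom} applies, even though $U_0$ may have infinite type. It gives $N\ne0$ and a map $(U_0,Q)\to(MSO(b),*)$ pulling the Thom class back to $N\theta$.

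This map factors through the compact space $K$, so it lands in the Thom space over a finite-dimensional Grassmannian. After a homotopy relative to $Q$, it is smooth near the preimage $M$ of the zero section, and transverse to that section. Then $M\subseteq U_0\sm Q\subseteq O$ is an oriented submanifold, closed in $U_0$, whose dual class in $H^b(U_0,Q)$ is $N\theta$. As $U_0\sm F^+\subseteq Q$, we get $[M]=N\al$ in $H_{a+1}(F^+\sm A)$. This proves (a).

For (b), write $\al=f_*[M]$ and $\be=f'_*[M']$. We first make $f$ transverse to $f'$. Embed $U_0$ properly in a Euclidean space, with tubular retraction $\pi$, and put $f_s(p)=\pi(f(p)+\ep(p)s)$ for $|s|<1$. If the smooth function $\ep>0$ is small enough, each $f_s$ is properly homotopic to $f$ as a map to $U_0$, through maps with image in $O$. The family is a submersion in $s$, so by Sard's theorem some $f_s$ is transverse to $f'$. Replace $f,F$ by $f_s,F^+$.

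Let $M\cup\{\infty\}$ be the one-point compactification, and define
\[
X=\{(f(p),p):p\in M\}\cup(A\times\{\infty\})\subseteq U\times(M\cup\{\infty\}).
\]
If $p_i\to\infty$ and $f(p_i)\to w\in U$, then $w\in F$, and $w\notin U_0$ since $f$ is proper. So $w\in A$. Hence $X$ is closed in the product. It is therefore locally compact, and the projection $g:X\to U$ is proper.

Stratify $X$ by $A$ and the nonempty preimages in $M$ of the strata of $Z$. By Lemma \ref{l-ext}(b) it is an s-manifold with $X_0=M$ and $X_1=A$. The map $g$ is smooth, as the connected set $A$ lies in one stratum. Construct $Y,h$ from $f'$ in the same way. Only types $(0,0,0)$ and $(1,1,1)$ occur, and the maps are transverse on strata. We are now in the situation of Step 3 above, which gives all three multiplicities.
\end{proof}

\begin{thm}
\label{t-main1}
Let $Z$ be an oriented s-manifold.
\smallskip

\noindent{\bf(a)} Let $g:X\to Z$, $h:Y\to Z$ be transverse, with $X,Y$ oriented. Suppose $Z$ is unobstructed at each point of $g(X_1)\cap h(Y_1)\cap Z_1$. Then the product orientation is an orientation of $W=X\times_ZY$, so $W$ has a fundamental class $[W]\in H_d(W)$.
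\smallskip

\noindent{\bf(b)} If $Z$ is not unobstructed, there are oriented $X,Y$ and transverse $g,h$, with $d=1$, for which the product orientation is not an orientation of $W$.
\end{thm}

\begin{proof}
In (a), Proposition \ref{p-mult} gives $\mu_W=0$ on all of $W_1$. In (b), choose a standard test and cycles with $\la(\al,\be)\ne0$. By Proposition \ref{p-real}(a) we may take them to be geometric. Proposition \ref{p-real}(b) then gives $\mu_X=\mu_Y=0$ and $\mu_W\ne0$.
\end{proof}

Strong transversality says that the set of points in (a) is empty.

\subsection{Rational homology manifolds}
\label{s35}

Let $Z$ be weakly oriented, and let $T$ be the closure of $Z_0$ in $Z_{\le1}$. Near a point with $\mu_Z\ne0$ we have $T=Z$, since $\mu_Z$ is locally constant and vanishes outside $T$. Near a point with $\mu_Z=0$, the class $[Z_0]$ extends to a class $[T]$ on $T$, by the injectivity in Property \ref{p-hom}(a).

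\begin{dfn}
A point $z\in Z_1$ is {\it homologically regular\/} if one of the following holds:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $z\notin T$;
\item[(ii)] $z\in T$, $\mu_Z(z)=0$, and the germ of $[T]$ is a basis of $\cH_*(T,\Q)_z$;
\item[(iii)] $\mu_Z(z)\ne0$ and $\cH_*(T,\Q)_z=0$.
\end{itemize}
Cases (ii) and (iii) describe the interior and the boundary of an oriented rational homology manifold.
\end{dfn}

\begin{thm}
\label{t-hm}
If all points of $Z_1$ near $z$ are homologically regular, then $Z$ is unobstructed at $z$.
\end{thm}

\begin{proof}
Let $(F,\al)$ and $(G,\be)$ be cycles in a small standard test. As $\la(\al,\be)$ is an integer, we may compute it over $\Q$. In case (i) we can take $U_0=\emptyset$, and there is nothing to prove.

In case (ii), the maps $H_a(A\cap T)\to H_a(A)$ and $H_b(B\cap T)\to H_b(B)$ are injective. So $\al,\be$ extend to classes $\bar\al\in H_{a+1}(F\cap T)$ and $\bar\be\in H_{b+1}(G\cap T)$. Property \ref{p-hom}(c) applies to $U\cap T$ over $\Q$. The class $\bar\be\cap\Pd(\bar\al)\in H_1(F\cap G,\Q)$ extends $\pm\al\bu\be$ over $z$. Hence $\pd(\al\bu\be)=0$.

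In case (iii), let $j:U_0\to U$ be the inclusion, and let $w\in U_1$. Poincar\'e duality on $U_0$, Property \ref{p-hom}(a) and the vanishing of $\cH_*(U,\Q)_w$ give
\[
(R^qj_*\Q)_w\cong\varinjlim_{U'\ni w}H_{n-q}(U'\cap U_0,\Q)\cong\cH_{n-q-1}(U_1,\Q)_w.
\]
This vanishes for $q>0$. For $q=0$ it has dimension one, so it is spanned by the constant function $1$. Thus $\Q_U\cong Rj_*\Q$, and $\Pd(\al)\in H^b_{F\sm A}(U_0,\Q)$ extends to a class $\theta\in H^b_F(U,\Q)$. By \eqref{e-cap}, $\la(\al,\be)=\pm(\pd\be)\cap\theta|_B=0$.
\end{proof}

For the converse we need a supply of cycles. Given $\ga\in H_{a+1}(U)$ and $\eta\in H^a(U\sm\{z\})$, put
\[
\langle\ga,\eta\rangle=\pd(\ga|_{U\sm\{z\}}\cap\eta)\in H_0(\{z\})=\Z.
\]
This depends only on germs at $z$. If $z$ has a neighbourhood which is the cone on a finite polyhedron $\Lambda$, then $\cH_{a+1}(Z)_z\cong\tilde H_a(\Lambda)$. For $\eta$ pulled back from $\Lambda$, the number $\langle\ga,\eta\rangle$ is then the Kronecker pairing, up to sign.

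\begin{lem}
\label{l-local}
Let $Z$ be unobstructed at $z$, and $(U,A,B)$ be a standard test. Let $\ga\in H_{a+1}(F)$, where $F\subseteq U$ is closed with $F\cap U_1=A$, and let $\eta\in H^a(U\sm\{z\})$. If $\mu_Z(z)=0$ and $b=0$, suppose also that $\langle[U],\eta\rangle=0$. Then $\langle\ga,\eta\rangle=0$.
\end{lem}

\begin{proof}
The set $U_1\sm B$ is homotopy equivalent to $S^{a-1}$ (it is empty if $a=0$), so $\eta$ vanishes on it. It is closed in $U\sm B$. By continuity of sheaf cohomology, $\eta$ vanishes on an open set $O$ with $U_1\sm B\subseteq O\subseteq U\sm B$. Put $G=U\sm O$. Then $G\cap U_1=B$, and $\eta$ lifts to $\tilde\eta\in H^a_{G\sm\{z\}}(U\sm\{z\})$.

Now $\be=[U_0]\cap\tilde\eta$ is a chain along $B$, and $\al=\ga|_{F\sm A}$ is a cycle along $A$. Since $(F\cap G)\sm\{z\}\subseteq U_0$, we have $\al\bu\be=\pm\ga|_{F\sm\{z\}}\cap\tilde\eta$. So $\la(\al,\be)=\pm\langle\ga,\eta\rangle$.

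If $\mu_Z\ne0$, this vanishes by \eqref{e-prod}. If $\mu_Z=0$, it is enough to show that $\be$ is a cycle. It extends to $[U]|_{U\sm\{z\}}\cap\tilde\eta\in H_{b+1}(G\sm\{z\})$, so $\pd\be$ vanishes on $B\sm\{z\}$. For $b\ge1$ this gives $\res\be=0$. For $b=0$ we have $\res\be=\pm\langle[U],\eta\rangle=0$.
\end{proof}

\begin{dfn}
An s-manifold $Z$ is {\it tame\/} if each point of $Z_1$ has a compact neighbourhood in $Z_{\le1}$ with a triangulation, in which $Z_1$ is a subcomplex whose open simplices are smooth submanifolds of $Z_1$. By \cite{Hiro}, this holds if $Z\subseteq\R^N$ is stratified by finitely many semialgebraic smooth submanifolds. We do not require $Z$ to be locally trivial along $Z_1$.
\end{dfn}

\begin{thm}
\label{t-tame}
Let $Z$ be tame and weakly oriented, with $Z_0$ dense in $Z_{\le1}$. Then $Z$ is unobstructed if and only if every point of $Z_1$ is homologically regular.
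\end{thm}

\begin{proof}
One direction is Theorem \ref{t-hm}. Suppose $Z$ is unobstructed. We use rational coefficients. On a finite polyhedron denominators can be cleared, so Lemma \ref{l-local} applies to the classes below.

First take $A=U_1$ and $F=U$ in that lemma. It shows that $\cH_n(Z)_z=0$ if $\mu_Z(z)\ne0$, and that $\cH_n(Z)_z$ is spanned by the germ of $[U]$ otherwise. This germ is nonzero because $Z_0$ is dense. It remains to prove that $\cH_k(Z)_z=0$ for $k<n$.

Work in the interior of a triangulated neighbourhood, and use downward induction on the dimension $c$ of the open simplex $\sigma$ containing $z$. Let $L$ and $L_1$ be the links of $\sigma$ in $Z$ and $Z_1$. Put $L_0=L\sm L_1$ and $e=n-1-c$. Near $z$ we have
\[
(Z,Z_1)\cong\R^c\times(\cone L,\cone L_1).
\]
Here $L_0\ne\emptyset$ by density, and $L_1$ has the homology of $S^{e-1}$ since $Z_1$ is a manifold. For the rest of the proof, homology groups of $L$ and $L_0$ are singular homology groups. As $\cH_{c+1+i}(Z)_z\cong\tilde H_i(L)$, we must show that $\tilde H_i(L)=0$ for $0\le i<e$.

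Let $\delta$ be a reduced $i$-cycle in a compact polyhedron $P\subseteq L_0$, where $0\le i<e$. Since $\sigma$ is a smooth submanifold of $Z_1$, there is a standard test with $a=c+i$ and $A\supseteq\sigma\cap U$. The set $F=A\cup((\R^c\times\cone P)\cap U)$ meets $U_1$ in $A$, and it carries the class $\ga=\R^c\times\cone\delta$. As $b=e-i>0$, Lemma \ref{l-local} shows that the germ of $\ga$ in $Z$ at $z$ is zero. So $\tilde H_i(L_0)\to\tilde H_i(L)$ is the zero map, and
\begin{equation}
\tilde H_i(L)\longrightarrow H_i(L,L_0)\quad\text{is injective for }0\le i<e.
\label{e-inj}
\end{equation}

By induction, the points of $Z_1\sm\sigma$ near $z$ are homologically regular. If $\mu_Z\ne0$, the local homology of $L$ therefore vanishes along $L_1$. Then $H_*(L,L_0)=0$, and \eqref{e-inj} finishes the proof.

If $\mu_Z=0$, then $L$ is a closed oriented rational homology $e$-manifold, so $H_i(L,L_0)\cong H^{e-i}(L_1)$. By \eqref{e-inj}, $\tilde H_i(L)=0$ for all $i<e$ except perhaps $i=1$, and $\dim H_1(L)\le1$ if $e\ge2$. If $e>2$ then $H_1(L)\cong H_{e-1}(L)^*=0$. If $e=2$ then $H_1(L)$ carries a nondegenerate skew form, so it has even dimension and again vanishes.
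\end{proof}

\subsection{Examples}
\label{s36}

\begin{ex}
{\bf(Counting sheets.)} Suppose an oriented s-manifold $Z$ is modelled near $z\in Z_1$ on $k\geq1$ half-spaces glued along $Z_1$. By Theorem \ref{t-tame} it is unobstructed near $z$ exactly when $k=2$. Joyce's counterexample \cite[Ex.~3.28]{Joyc2} has $n=1$ and $k=4$.

Counting sheets is not enough in general. Let $\Sigma$ be a closed connected oriented surface, and $C\subset\Sigma$ a separating circle. Put $Z=\cone\Sigma$ and $Z_1=\cone C\cong\R^2$. Then $Z_0$ has exactly two local components at each point of $Z_1$. But by Theorem \ref{t-tame}, $Z$ is unobstructed only if $\Sigma$ is a sphere.
\end{ex}

\begin{ex}
\label{e-smooth}
{\bf(Dependence on the smooth structure of $Z_1$.)} Let $N=S^1\times S^2$, and put $C_i=S^1\times\{p_i\}$ for three distinct points $p_1,p_2,p_3$. Let $C_i'$ be the circle of angular radius $\frac1{10}$ about the $i$th standard basis vector $e_i$ in the unit sphere of $\R^3$. Choose diffeomorphisms $C_i\cong C_i'$, and glue $\cone N$ to $\R^3$ along the cones on these circles. By Lemma \ref{l-ext}(b), the result is an s-manifold $Z$ of dimension $4$, with
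\[
Z_1=\R^3,\qquad Z_0=(0,\infty)\times(N\sm(C_1\cup C_2\cup C_3)).
\]
It is oriented, since $[Z_0]$ extends to $T=\cone N$.

We claim that $Z$ is unobstructed. Away from $0$ this is Theorem \ref{t-hm}. At $0$, let $(F,\al)$ and $(G,\be)$ be cycles, and shrink $U$ to a small conical neighbourhood. By symmetry we may assume that $(a,b)$ is $(3,0)$ or $(2,1)$. In the first case $\al=k[U_0]$, as $U_0$ is connected, so $\la(\al,\be)=\pm k\res\be=0$.

In the second case let $\nu$ be a unit normal to the surface $A$ at $0$. For some $i$ we have $|\nu\cdot e_i|\ge1/\sqrt3$. So if $U$ is small, $A$ meets $\cone C_i'$ only at $0$, and hence so does $F$. As in the proof of Theorem \ref{t-hm}, $\al$ and $\be$ extend to classes $\bar\al,\bar\be$ on $F\cap T$ and $G\cap T$. Consider the manifold $V=(U\cap T)\sm\{0\}\cong(0,\ep)\times N$. The class in $H^1(V)$ dual to $\bar\al$ vanishes on $C_i$, which generates $\pi_1(V)$, so this class is zero. The product $\al\bu\be$ equals the product of $\bar\al$ and $\bar\be$ in $V$, so it maps to zero in $H_1(V)$. Thus $\la(\al,\be)=0$, proving the claim. Note that $T$ is not a rational homology manifold at $0$.

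The sphere $\{1\}\times S^2$ meets the three circles in three points. Choose a diffeomorphism of the unit sphere of $\R^3$ moving these points to the equator. Its cone is a homeomorphism of $\R^3$, which we use as a chart for a new smooth structure on $Z_1$. In this chart let $A$ be the equatorial plane and $B$ the polar axis. For $p\notin\{p_1,p_2,p_3\}$, the cones on $\{1\}\times S^2$ and $S^1\times\{p\}$ define cycles along $A$ and $B$. They meet transversely in one ray of $Z_0$, so $\la=\pm1$.

So these two oriented s-manifolds have the same topological space, the same strata, and the same oriented smooth manifold $Z_0$. By Theorem \ref{t-main1}, the product orientation orients all transverse fibre products over the first, but not over the second.
\end{ex}

\section{Oriented fibre products of s-manifolds with corners}
\label{s4}

\subsection{Orientations and the boundary formula}

We call an oriented s-manifold with corners {\it unobstructed\/} (at a point) if its underlying s-manifold is. Equation \eqref{e-or} says that $\pd^k\fX$ has multiplicity $1$ at its boundary points, when these are oriented as $(\pd^{k+1}\fX)_0$. We first observe that most of the other conditions in Property \ref{p-cor}(b) are redundant.

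\begin{lem}
\label{l-auto}
Suppose the manifolds $(\pd^k\fW)_0$ have orientations satisfying \eqref{e-or} for all $k\ge0$, and the orientation of $W_0$ orients the s-manifold $\fW^\circ$. Then these orientations form an orientation of $\fW$.
\end{lem}

\begin{proof}
Suppose by induction that $(\pd^k\fW)^\circ$ is oriented, so that it has a fundamental class. Apply $\pd$ to this class in the space $(\pd^k\fW)^\circ\cup(\pd^{k+1}\fW)^\circ$. The result lies in $H_{d-k-1}((\pd^{k+1}\fW)^\circ)$, where $d=\dim\fW$. By \eqref{e-or} and naturality under restriction, it extends $[(\pd^{k+1}\fW)_0]$. So $(\pd^{k+1}\fW)^\circ$ is oriented.
\end{proof}

\begin{thm}
\label{t-main2}
Let $g:\fX\to\fZ$ and $h:\fY\to\fZ$ be transverse morphisms of oriented s-manifolds with corners, where $\fX,\fY,\fZ$ have dimensions $l,m,n$. Suppose that
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(i)}] $\fZ$ is unobstructed at each point of $g(X_1)\cap h(Y_1)\cap Z_1\cap\fZ^\circ$, and
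\item[{\bf(ii)}] $\pd^k\fZ$ is unobstructed at its boundary points, for each $k\ge0$.
\end{itemize}
Then the product orientation of $W_0$ determines an orientation of $\fW=\fX\times_\fZ\fY$. With orientations, $\fW\cong(-1)^{(l-n)(m-n)}\fY\times_\fZ\fX$, and
\begin{equation}
\pd\fW\cong(\pd_0^g\fX\times_\fZ\fY)\amalg(-1)^{l-n}(\fX\times_\fZ\pd_0^h\fY)\amalg(\pd_1^g\fX\times_{\pd\fZ}\pd_1^h\fY),
\label{e-bdy}
\end{equation}
where each fibre product on the right has its product orientation.
\end{thm}

\begin{proof}
We first use only (ii). We show by induction on $d=\dim\fW$ that the product orientation of $W_0$ extends to orientations of all $(\pd^k\fW)_0$ satisfying \eqref{e-or}. For $d=0$ there is nothing to prove.

Let $d>0$. The three fibre products in \eqref{e-unor} are transverse of dimension $d-1$, their factors are oriented, and their bases $\fZ,\pd\fZ$ satisfy (ii). So the inductive hypothesis applies to each of them. Multiply the resulting orientations for the second by $(-1)^{l-n}$. This orients $(\pd^k\fW)_0$ for all $k\ge1$, and \eqref{e-or} holds for $k\ge1$.

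It remains to show that $\mu_W=1$ at each point $(x,y)$ of $(\pd\fW)_0$. Let $z$ be its image in $Z$. There are three cases, according to the term of \eqref{e-unor} containing it.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item In the first term the type is $(1,0,0)$, and $x$ is a boundary point. Proposition \ref{p-mult}(a) gives $\mu_W=\mu_X=1$.
\item In the second the type is $(0,1,0)$, and $y$ is a boundary point. The sign in Proposition \ref{p-mult}(b) cancels the one we inserted, so $\mu_W=1$.
\item In the third the type is $(1,1,1)$, and $x,y,z$ are all boundary points. So $\mu_X=\mu_Y=\mu_Z=1$, and (ii) with Proposition \ref{p-mult}(c) gives $\mu_W=1$.
\end{itemize}
This completes the induction.

Now let $(x,y)\in W_1\cap\fW^\circ$. Then $x,y,z$ lie in the interiors, so $\mu_X=0$ if $x\in X_1$, and $\mu_Y=0$ if $y\in Y_1$. By (i) and Proposition \ref{p-mult}, $\mu_W=0$. Hence $\fW^\circ$ is oriented, and Lemma \ref{l-auto} shows that we have an orientation of $\fW$. Equation \eqref{e-bdy} holds by construction. The formula for exchanging $\fX$ and $\fY$ follows from \eqref{e-swap}, since an orientation is determined on the top stratum.
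\end{proof}

If $\fZ$ has no boundary and $g,h$ are strongly transverse, then (i) and (ii) are both vacuous. So we recover \cite[Th.~4.23(a)]{Joyc2}.

\subsection{The characterization of bases}

\begin{dfn}
An oriented s-manifold with corners $\fZ$ is an {\it orienting base\/} if the product orientation determines an orientation of $\fX\times_\fZ\fY$, for all oriented s-manifolds with corners $\fX,\fY$ and all transverse morphisms to $\fZ$.
\end{dfn}

\begin{thm}
\label{t-iff}
Let $\fZ$ be an oriented s-manifold with corners.
\smallskip

\noindent{\bf(a)} The spaces $\pd^k\fZ$ for $k\ge0$ are all orienting bases if and only if they are all unobstructed.
\smallskip

\noindent{\bf(b)} If $\fZ$ is an s-manifold with boundary, or without boundary, then $\fZ$ is an orienting base if and only if it is unobstructed.
\end{thm}

\begin{proof}
The `if' parts follow from Theorem \ref{t-main2}, noting in (b) that $\pd\fZ$ has no boundary points. For the `only if' parts, it suffices to show that any orienting base $\fZ$ is unobstructed. Suppose instead that $\la(\al,\be)\ne0$ for cycles in a standard test at $z\in Z_1$. By Proposition \ref{p-real}(a), after passing to multiples, $\al,\be$ are geometric and $|\la(\al,\be)|\ge3$.

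If $z\in\fZ^\circ$ then $U\subseteq\fZ^\circ$. Proposition \ref{p-real}(b) gives oriented s-manifolds without boundary, with transverse maps into $\fZ^\circ$, whose fibre product has no boundary and has $\mu_W\ne0$. This is a contradiction.

Otherwise $U_1$ consists of boundary points, and we orient it so that $\mu_Z=1$. Apply Proposition \ref{p-real}(b) to the geometric chains $\al_0+\al$ and $\be_0+\be$, which have residue $1$. Make the resulting $X,Y$ into s-manifolds with boundary $\fX,\fY$ by setting $C_1(X)=A$ and $C_1(Y)=B$, with each point of $C_1$ incident to the point of $C_0$ under it. They are oriented, because $\mu_X=\mu_Y=1$.

Lift $g,h$ to corners by mapping $C_0$ to $C_0(Z)$, and mapping $A,B$ to $C_1(Z)$ through the identification in Property \ref{p-cor}(a). These lifts preserve interiors, incidence and the index $k$. The fibres of $C(X)\to X$ and $C(Y)\to Y$ are totally ordered, so least upper and greatest lower bounds are preserved too. Thus $g,h$ are b-normal in the sense of \cite[Def.~4.5]{Joyc2}. They are transverse over $C_0(Z)$ by construction, and over $C_1(Z)$ because $A,B$ are transverse. By \eqref{e-unit},
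\[
\pm\mu_W=\la(\al_0+\al,\be_0+\be)=A\cdot B+\la(\al,\be).
\]
So $|\mu_W|\ge2$. But the multiplicities of an oriented s-manifold with corners are $0$ or $\pm1$, again a contradiction.
\end{proof}

In (a) we do not claim that the condition on $\pd^k\fZ$ for $k\ge1$ is forced by fibre products over $\fZ$ alone. It is natural to treat these bases together, as \eqref{e-bdy} and its iterates involve all of them.

\begin{cor}
\label{c-man}
Let $\fZ$ be an oriented s-manifold with corners such that each $(\pd^k\fZ)_{\le1}$ is a topological manifold with boundary $(\pd^{k+1}\fZ)_0$. For example, $\fZ$ may be any oriented manifold with corners, g-corners or a-corners. Then every transverse fibre product of oriented s-manifolds with corners $\fX,\fY$ over $\fZ$ is oriented, and \eqref{e-bdy} holds. If also $\fX,\fY$ are compact and $l+m-n=1$, then the signed counts satisfy
\[
\#(\pd_0^g\fX\times_\fZ\fY)+(-1)^{l-n}\#(\fX\times_\fZ\pd_0^h\fY)+\#(\pd_1^g\fX\times_{\pd\fZ}\pd_1^h\fY)=0.
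\]
\end{cor}

\begin{proof}
All points of $(\pd^k\fZ)_1$ are homologically regular, so Theorems \ref{t-hm} and \ref{t-main2} apply. For the last claim, the boundary of a compact oriented s-manifold with boundary of dimension $1$ has signed count zero \cite[Th.~4.15(c)]{Joyc2}.
\end{proof}

\subsection{Orientation bundles and weights}

An {\it orientation bundle\/} \cite[Def.~4.14]{Joyc2} on $\fX$ is a principal $\Z_2$-bundle $\mathrm{Or}_\fX$ extending the orientation bundle of $X_0$, whose local trivializations define orientations. A change of trivialization changes $\la$ only by a sign, so it makes sense to call such a space unobstructed.

\begin{cor}
\label{c-bundle}
In Theorem {\rm\ref{t-main2}}, suppose $\fX,\fY,\fZ$ have orientation bundles in place of orientations. Then the tensor product of the pullbacks of $\mathrm{Or}_\fX,\mathrm{Or}_\fY,\mathrm{Or}_\fZ$ is an orientation bundle on $\fW$, when identified over $W_0$ by the product orientation.
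\end{cor}

\begin{proof}
Trivialize the three bundles near $x,y,z$ and apply Theorem \ref{t-main2}. The conditions to be checked are local. The data on $\pd^k\fW$ are uniquely determined by those on $W_0$, so they agree on overlaps.
\end{proof}

\begin{rem}
In \cite[Def.~3.41, Rem.~3.42]{Joyc2} the factors may carry weights, but the base is left unweighted for lack of a natural formula. The proof of Theorem \ref{t-main2} gives one when the weights lie in a field $R$ and those of $\fZ$ are nonzero. Give each fibre product of top strata the weight $w_Xw_Y/w_Z$.

To see this, use coefficients in $R$ and weighted fundamental classes. In Definition \ref{d-test}, and hence in the meaning of `unobstructed', replace $\al\bu\be$ by $w_Z^{-1}\,\al\bu\be$. In Lemma \ref{l-res} define $\al_0,\be_0$ from the weighted class of $U_0$, so that the factors $w_Z^{\pm1}$ cancel. That lemma, Proposition \ref{p-mult}(c) and Lemma \ref{l-auto} then hold with the same proofs. Proposition \ref{p-mult}(a) and (b) acquire the factors $w_Y/w_Z$ and $w_X/w_Z$. The multiplicity at a boundary point is now the weight of the boundary, so the three cases in the proof of Theorem \ref{t-main2} give exactly the stated weights on the three terms of \eqref{e-bdy}. We make no claim of necessity in the weighted case.
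\end{rem}

\end{document}
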